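\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{lemm}[df]{Lemma}
\newtheorem{fact}[df]{Fact}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\hS}{\widehat{\mathcal{S}}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\arccosh}{\operatorname{arccosh}}

\begin{document}

\title[Tsuji's invariant via homologous curves]
{A short proof of invariance for Tsuji's series of integral homology
3-spheres via homologous curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsuji defined a series $z(M)\in\Q[[A+1]]$ for an integral homology
$3$-sphere $M$ from a Heegaard splitting and the completed Kauffman bracket
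skein algebra of the Heegaard surface. We give a short proof that $z(M)$ does
not depend on the splitting. It rests on a formula for the skein element
attached to a quotient $t_bt_a^{-1}$ of Dehn twists, valid for any two
homologous simple closed curves, however they intersect. With this formula the
generation theorem of Pitsch and Omori, on which the original proof depends,
is not needed.
\end{abstract}

\maketitle

\section{Introduction}

Cutting $S^3$ along a Heegaard surface and regluing by an element $\xi$ of the
Torelli group $\I(\Sigma_{g,1})$ produces an oriented integral homology
$3$-sphere $M(\xi)$. Every member of the set $\mathcal{H}(3)$ of such
manifolds arises in this way. A function on the Torelli groups is therefore an
invariant of homology spheres once it is known to be unchanged by
stabilization and by the two handlebody groups. Morita \cite{Morita} and
Pitsch \cite{Pitsch} studied the Casson invariant from this point of view.

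In \cite{TsujiDehn,TsujiQuotient,TsujiTorelli}, Tsuji found the logarithm of a
Dehn twist in the completed Kauffman bracket skein algebra $\hS$ of
$\Sigma_{g,1}$ and built from it an embedding
$\zeta:\I(\Sigma_{g,1})\to\hS$. Let $e_*:\hS\to\Q[[A+1]]$ be the Kauffman
bracket in $S^3$. Our purpose is to give a simpler proof of the main theorem
of \cite{Tsuji}; see also the survey \cite{KMT}.

\begin{thm}[Tsuji; Theorem \ref{thm_main} below]
For $\xi\in\I(\Sigma_{g,1})$, the series
\[
Z(\xi)=\sum_{i=0}^\infty\frac{e_*(\zeta(\xi)^i)}{(-A+A^{-1})^i\,i!}
\in\Q[[A+1]]
\]
depends only on $M(\xi)$. Thus it defines a map
$z:\mathcal{H}(3)\to\Q[[A+1]]$.
\end{thm}

The difficulty is invariance under the elements of the Torelli group that
extend over a handlebody. The map $\zeta$ is given explicitly on
$t_bt_a^{-1}$ when $a$ and $b$ are \emph{disjoint} homologous curves. The
proof in \cite{Tsuji} therefore needs generators of this form that extend over
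the handlebody. They come from Pitsch's theorem that the Luft--Torelli group
is generated by twists along bounding pairs of meridians, whose proof occupies
the last section of \cite{Pitsch}; see also Omori \cite{Omori}.

We observe that disjointness plays no role. If $a$ and $b$ are homologous and
nonseparating, then $t_bt_a^{-1}$ is the commutator of an element of the
Torelli group with $t_a$, and a one-line computation gives the same formula as
in the disjoint case (Lemma \ref{lemm_key}). Once the curves may intersect,
the generators that we need are found by linear algebra in the homology of the
surface (Lemma \ref{lemm_generators}). Pitsch's theorem thus drops out. So do
the completed skein modules of the handlebodies, and the skein computations
with particular curves by which \cite{Tsuji} checks invariance under
conjugation.

No result of \cite{Tsuji}, \cite{Pitsch} or \cite{Omori} is assumed. On the
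topological side we use the lantern relation and the classical Facts
\ref{fact_RS}--\ref{fact_Johnson}. On the skein side we use only Facts
\ref{fact_filtration} and \ref{fact_zeta}, on which the definition of $Z$
itself is based. Some ideas of the earlier proofs are kept. The homological
normalization of the gluing map (Lemma \ref{lemm_G} and its use) is due to
Pitsch. So is the plan of treating the action on the fundamental group of the
handlebody by Magnus's theorem and its kernel by Luft's theorem, and his
analysis of that kernel also uses the lantern relation.

\tableofcontents

\section{Mapping class groups and handlebodies}

Let $S^3=H^+\cup H^-$ be the standard Heegaard splitting of genus $g\geq2$.
Remove the interior of a disk $D$ from the Heegaard surface to obtain
$\Sigma=\Sigma_{g,1}$. Let $\M$ be the mapping class group of $\Sigma$
relative to the boundary, $\I$ the Torelli group, and $\M^\pm$ the subgroup of
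classes that extend over $H^\pm$, fixing $D$. We put
\[
\I^\pm=\I\cap\M^\pm,\qquad G=\M^+\cap\M^-,\qquad
B^\pm=\ker\bigl(H_1(\Sigma;\Z)\to H_1(H^\pm;\Z)\bigr).
\]
The manifold $M(\xi)$ is obtained by gluing $x\in\partial H^+$ to
$\xi(x)\in\partial H^-$. Stabilization adds an unknotted handle inside $D$ and
extends mapping classes by the identity.

A \emph{curve} is a simple closed curve $c$ in $\Sigma$, possibly bounding a
disk, and $t_c$ is its Dehn twist. Two curves are \emph{homologous} if they
are so for some choice of orientations. A \emph{meridian} of $H^\pm$ is a
curve bounding a disk in $H^\pm$.

\begin{fact}[Reidemeister--Singer; see {\cite[\S2]{Morita}}]\label{fact_RS}
Every oriented integral homology $3$-sphere is $M(\xi)$ for some $g$ and some
$\xi\in\I$. If $M(\xi)\cong M(\xi')$ as oriented manifolds, then, after
stabilizations, $\xi'=\eta^-\xi\eta^+$ with $\eta^\pm\in\M^\pm$.
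\end{fact}

\begin{fact}\label{fact_pi}
Let $\epsilon\in\{+,-\}$, and let $x_1,\dots,x_g$ be a basis of the free group
$\pi=\pi_1(H^\epsilon)$, based at a point of $D$.
\begin{enumerate}
\item \textup{(Griffiths \cite{Griffiths}, Luft \cite{Luft})} The map
$\M^\epsilon\to\Aut(\pi)$ is onto, and its kernel is generated by the twists
along meridians of $H^\epsilon$.
\item \textup{(Magnus \cite{Magnus})} The kernel of $\Aut(\pi)\to\GL_g(\Z)$ is
the normal closure of the automorphism $\kappa$ that sends $x_1$ to
$x_2x_1x_2^{-1}$ and fixes $x_2,\dots,x_g$.
\end{enumerate}
\end{fact}

\begin{fact}[Johnson \cite{Johnson}; see also {\cite[\S1]{Church}}]
\label{fact_Johnson}
If $a$ and $b$ are homologous nonseparating curves, then $\phi(a)=b$ for some
$\phi\in\I$.
\end{fact}

The first lemma is well known \cite{Pitsch}. We prove it with the elements
chosen in \cite{Tsuji}.

\begin{lemm}\label{lemm_G}
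The group $G$ maps onto $\GL(B^+)$ and onto $\GL(B^-)$. Every symplectic
automorphism of $H_1(\Sigma;\Z)$ preserving $B^+$ and $B^-$ is induced by an
element of $G$.
\end{lemm}

\begin{proof}
The standard meridians $\alpha_i$ of $H^+$ and $\beta_i$ of $H^-$ give dual
bases of the complementary Lagrangians $B^+$ and $B^-$. So it suffices to
treat $\GL(B^+)$. For $i\neq j$, a band sum $c$ of $\alpha_i$ and $\beta_j$
cobounds an annulus with $\beta_j$ in $H^+$ and an annulus with $\alpha_i$ in
$H^-$. Hence $t_ct_{\alpha_i}^{-1}t_{\beta_j}^{-1}$ extends over each
handlebody, as a twist along an annulus composed with a twist along a disk. It
acts on $B^+$ by the elementary matrix $\alpha_j\mapsto\alpha_j\pm\alpha_i$. A
half turn of the first handle also lies in $G$ and gives
$\alpha_1\mapsto-\alpha_1$. These matrices generate $\GL(B^+)$.
\end{proof}

\begin{df}
Two homologous curves $a,b$ form an \emph{$H^\epsilon$-pair} if both are
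meridians of $H^\epsilon$, possibly intersecting, or if together they bound a
properly embedded annulus in $H^\epsilon$.
\end{df}

In both cases $t_bt_a^{-1}\in\I^\epsilon$. Also, $a$ and $b$, framed by
$\Sigma$, are isotopic as framed knots in $H^\epsilon$: either both are
$0$-framed unknots, or we can slide one to the other along the annulus.

\begin{lemm}\label{lemm_generators}
The group $\I^\epsilon$ is generated by the elements $t_bt_a^{-1}$, where
$a,b$ is an $H^\epsilon$-pair.
\end{lemm}

\begin{proof}
Write $H=H^\epsilon$ and $B=B^\epsilon$. These elements generate a subgroup
$N\subset\I^\epsilon$ which is normal in $\M^\epsilon$. Let $\T$ be the group
generated by the twists along meridians.

View $H$ as the boundary connected sum of a solid torus $V$ carrying $x_1$ and
a handlebody $H'\supset D$ carrying $x_2,\dots,x_g$. Take an annulus in
$\partial H'\setminus D$ that runs once along $x_2$ and contains the disk
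$V\cap H'$ in its interior, and push its interior into $H'$. Its boundary
curves cobound a genus one subsurface of $\Sigma$, so they form an $H$-pair.
The twist along this annulus drags $V$ once around $x_2$, and so induces
$\kappa^{\pm1}$. By Fact \ref{fact_pi}, the image of $N$ in $\Aut(\pi)$
contains that of $\I^\epsilon$, and $\I^\epsilon=(\T\cap\I)N$. It remains to
show that $\T\cap\I\subset N$.

Put $Q=\T/(\T\cap N)$. The homology class $\pm v$ of a meridian is zero or
primitive in $B$. By the definition of $N$, the image of its twist in $Q$
depends only on $\pm v$; call it $T(v)$. For meridians $a$ and $b$ we have
$t_at_bt_a^{-1}=t_{t_a(b)}$, and $t_a(b)$ is a meridian homologous to $b$. So
$Q$ is abelian. We write it additively, and note that $T(0)=0$.

Let $\mathbf{v}=(v_1,\dots,v_g)$ be any basis of $B$. By Lemma \ref{lemm_G}, it
is represented by meridians whose disks cut $H$ into a ball. They cut $\Sigma$
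into a disk with $2g$ holes, of classes $\pm v_1,\dots,\pm v_g$, in which every
curve is a meridian. If $x,y,w$ are the classes of three distinct holes, the
lantern relation \cite[Proposition 5.1]{FM} around these holes gives
\begin{equation}\label{eq_lantern}
T(x+y+w)+T(x)+T(y)+T(w)=T(x+y)+T(x+w)+T(y+w).
\end{equation}
Let $Q(\mathbf{v})$ be the subgroup generated by the $T(v)$ with $v$ in
\[
W=\{v_i\}_i\cup\{v_i+v_j\}_{i<j}.
\]
By \eqref{eq_lantern} for $(v_i,v_j,-v_j)$, it contains every $T(v_i-v_j)$.
By \eqref{eq_lantern} for $(v_1,-v_2,v_k)$, it then contains $T(v_1-v_2+v_k)$
for $k\geq3$. Hence $Q(\mathbf{v}')\subset Q(\mathbf{v})$ whenever
$\mathbf{v}'$ comes from $\mathbf{v}$ by a permutation, a change of sign, or
the replacement of $v_1$ by $v_1-v_2$. Such moves lead from any basis to any
other, and every primitive vector belongs to a basis. Therefore
$Q=Q(\mathbf{v})$.

It follows that any $\eta\in\T\cap\I$ is congruent modulo $N$ to a product
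$\prod_{v\in W}t_{c_v}^{m_v}$, where $c_v$ is a meridian of class $v$. This
product lies in $\I$ and acts on homology by
$y\mapsto y\pm\sum_v m_v(v\cdot y)v$. The tensors $v\otimes v$, $v\in W$, are
linearly independent, so all $m_v$ vanish and $\eta\in N$.
\end{proof}

\section{Proof of the main theorem}

\subsection{The completed skein algebra and the Torelli group}

The Kauffman bracket skein algebra $\mathcal{S}$ is spanned over
$\Q[A^{\pm1}]$ by the framed links in $\Sigma\times[0,1]$, modulo the Kauffman
relation and the relation that a trivial component equals $-A^2-A^{-2}$. In
the product $xy$, the link $x$ lies above $y$. A curve is regarded as a knot
framed by $\Sigma$. The augmentation $\varepsilon:\mathcal{S}\to\Q$ sends $A$
to $-1$ and a link with $k$ components to $(-2)^k$. Let $\hS$ be the
$(\ker\varepsilon)$-adic completion. We put $h=-A+A^{-1}$, so that
$\Q[[A+1]]=\Q[[h]]$, and give $\hS$ the Lie bracket $\sigma(x)(y)=(xy-yx)/h$.

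Let $e:\Sigma\times[0,1]\to S^3$ be a bicollar of $\Sigma$, with lower half in
$H^+$ and upper half in $H^-$. The Kauffman bracket in $S^3$, normalized to be
$1$ on the empty link, gives a $\Q[[h]]$-linear map $e_*:\hS\to\Q[[h]]$.

\begin{fact}[{\cite[\S5]{TsujiQuotient}}]\label{fact_filtration}
The algebra $\hS$ has a decreasing $\M$-invariant filtration
$\{F^n\}_{n\geq0}$ such that $F^{2n}$ is the closure of $(\ker\varepsilon)^n$
and
\[
F^mF^n\subset F^{m+n},\qquad \sigma(F^m)(F^n)\subset F^{m+n-2},\qquad
e_*(F^n)\subset h^{\lceil n/2\rceil}\Q[[h]].
\]
\end{fact}

In particular, $F^3$ is a group under the Baker--Campbell--Hausdorff series.
For a curve $c$, put
\[
L(c)=\frac{h}{4\log(-A)}\Bigl(\arccosh\frac{-c}{2}\Bigr)^2-h\log(-A)\in F^2 .
\]
This is a power series in $h$ and $c+2$. It vanishes if $c$ bounds a disk in
$\Sigma$, because then $-c/2=\cosh(2\log(-A))$.

\begin{fact}\label{fact_zeta}
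\begin{enumerate}
\item \textup{(\cite[Theorem 4.1]{TsujiDehn})} The twist $t_c$ acts on $\hS$
as $\exp\sigma(L(c))$.
\item \textup{(\cite[\S3]{TsujiTorelli})} There is a group homomorphism
$\zeta:\I\to F^3$, given on the usual generators of $\I$ by $\zeta(t_c)=L(c)$
for a separating curve $c$ and by $\zeta(t_bt_a^{-1})=L(b)-L(a)$ for disjoint
homologous curves $a,b$. Each $\xi\in\I$ acts on $\hS$ as
$\exp\sigma(\zeta(\xi))$.
\end{enumerate}
\end{fact}

It is convenient to have a ring in which $\exp(\zeta(\xi)/h)$ makes sense. Put
\[
R_n=\sum_{k\geq0}h^{-k}F^{n+2k}\subset\hS[h^{-1}],\qquad
R=\varprojlim R_0/R_n .
\]
By Fact \ref{fact_filtration}, $R_mR_n\subset R_{m+n}$ and
$e_*(R_n)\subset h^{\lceil n/2\rceil}\Q[[h]]$. So $R$ is a complete filtered
algebra on which $\M$ acts, and $e_*$ extends continuously to
$R\to\Q[[h]]$. Since $\zeta(\xi)/h\in R_1$, we can define elements of $R$ by
\[
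\ell(c)=L(c)/h,\qquad U(\xi)=\exp(\zeta(\xi)/h).
\]
The series $Z(\xi)$ of the introduction converges and equals $e_*(U(\xi))$.

Fact \ref{fact_zeta} now says that $U:\I\to R^\times$ is a homomorphism and
that, for $x\in R$,
\begin{equation}\label{eq_action}
\xi(x)=U(\xi)\,x\,U(\xi)^{-1},\qquad
t_c(x)=\sum_{n\geq0}\frac1{n!}\sum_{k=0}^n\binom nk
\ell(c)^k\,x\,(-\ell(c))^{n-k}.
\end{equation}
Here the inner sum is $(\ad\ell(c))^n(x)$, and $\ad\ell(c)=\sigma(L(c))$. Both
formulas pass from $\hS$ to $R_0$ on dividing by powers of $h$. They pass to
$R$ because all the operators involved preserve every $R_n$. Finally,
\begin{equation}\label{eq_equivariance}
U(f\xi f^{-1})=f(U(\xi))\qquad(f\in\M,\ \xi\in\I),
\end{equation}
since both sides are homomorphisms in $\xi$, and they agree on the generators
because $f(L(c))=L(f(c))$.

\subsection{Homologous curves and the main theorem}

The next lemma is the key step. It says that $U(t_bt_a^{-1})$ is the Cauchy
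product of $\exp\ell(b)$ and $\exp(-\ell(a))$, although these two series need
not converge separately.

\begin{lemm}\label{lemm_key}
For any two homologous curves $a$ and $b$, disjoint or not,
\[
U(t_bt_a^{-1})=\sum_{n\geq0}\frac1{n!}\sum_{k=0}^n\binom nk
\ell(b)^k(-\ell(a))^{n-k}.
\]
\end{lemm}

\begin{proof}
If $a$ and $b$ separate $\Sigma$, then $\ell(a),\ell(b)\in R_1$, and we
multiply the series $U(t_b)=\exp\ell(b)$ and $U(t_a^{-1})=\exp(-\ell(a))$.
Otherwise, choose $\phi\in\I$ with $\phi(a)=b$ by Fact \ref{fact_Johnson}, and
put $u=U(\phi)$. Then $t_bt_a^{-1}=\phi\cdot(t_a\phi^{-1}t_a^{-1})$, so
\eqref{eq_equivariance} and \eqref{eq_action} give
\[
U(t_bt_a^{-1})=u\,t_a(u^{-1})
=\sum_{n\geq0}\frac1{n!}\sum_{k=0}^n\binom nk
u\,\ell(a)^k\,u^{-1}(-\ell(a))^{n-k}.
\]
By \eqref{eq_action} again, $u\,\ell(a)\,u^{-1}=\phi(\ell(a))=\ell(b)$.
\end{proof}

\begin{lemm}\label{lemm_cosets}
For $\xi\in\I$ and $\eta^\pm\in\I^\pm$ we have $Z(\eta^-\xi\eta^+)=Z(\xi)$.
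\end{lemm}

\begin{proof}
Let $a,b$ be an $H^+$-pair. For a link $x$, represent $xa^j$ with $x$ in $H^-$
and $j$ parallel copies of $a$ in $H^+$. A framed isotopy inside $H^+$ turns
these into $j$ parallel copies of $b$, so $e_*(xa^j)=e_*(xb^j)$. By linearity
and continuity,
\[
e_*(x\,\ell(a)^j)=e_*(x\,\ell(b)^j)\qquad(x\in R,\ j\geq0).
\]
Apply this with $x=U(\xi)\ell(b)^k$. Lemma \ref{lemm_key} gives
\[
Z(\xi\,t_bt_a^{-1})=\sum_{n\geq0}\frac{e_*(U(\xi)\ell(b)^n)}{n!}
\sum_{k=0}^n\binom nk(-1)^{n-k}=Z(\xi).
\]
For an $H^-$-pair, an isotopy inside $H^-$ gives
$e_*(\ell(b)^kx)=e_*(\ell(a)^kx)$ instead. With $x=\ell(a)^{n-k}U(\xi)$, the
same cancellation yields $Z(t_bt_a^{-1}\xi)=Z(\xi)$. Now apply Lemma
\ref{lemm_generators}.
\end{proof}

\begin{thm}\label{thm_main}
Let $\xi\in\I(\Sigma_{g,1})$ and $\xi'\in\I(\Sigma_{g',1})$. If
$M(\xi)\cong M(\xi')$ as oriented manifolds, then $Z(\xi)=Z(\xi')$. Hence
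$z(M(\xi))=Z(\xi)$ defines a map $z:\mathcal{H}(3)\to\Q[[A+1]]$.
\end{thm}

\begin{proof}
Write $\xi$ as a product of the generators in Fact \ref{fact_zeta}(2). Since
$U$ is a homomorphism, this expresses $Z(\xi)$ through the Kauffman brackets in
$S^3$ of stacked parallel copies of the curves involved. Stabilization changes
none of these links, so it preserves $Z$. By Fact \ref{fact_RS}, we may
therefore assume that $\xi'=\eta^-\xi\eta^+$ with $\eta^\pm\in\M^\pm$.

The maps $\eta^+$ and $(\eta^-)^{-1}$ induce the same automorphism of
$H_1(\Sigma;\Z)$, which thus preserves both $B^+$ and $B^-$. By Lemma
\ref{lemm_G}, some $\gamma\in G$ induces it too. Then
\[
\xi'=(\eta^-\gamma)(\gamma^{-1}\xi\gamma)(\gamma^{-1}\eta^+),\qquad
\eta^-\gamma\in\I^-,\quad\gamma^{-1}\eta^+\in\I^+ .
\]
Lemma \ref{lemm_cosets} and \eqref{eq_equivariance} give
$Z(\xi')=e_*(\gamma^{-1}(U(\xi)))$. The class $\gamma^{-1}$ extends over both
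handlebodies, hence to an orientation-preserving diffeomorphism of $S^3$ that
is a product on the bicollar. Such a diffeomorphism preserves the Kauffman
bracket. So $e_*\circ\gamma^{-1}=e_*$, and $Z(\xi')=Z(\xi)$.
\end{proof}

\end{document}
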